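\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Si}{\mathrm{Si}}

\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
\Large{CMB dipole versus large-angle correlations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
An SU(2) black-body anomaly has been proposed to build up a horizon-sized temperature profile at $z\sim1$, and thereby to contribute to the CMB dipole and to suppress large-angle correlations. We solve the underlying evolution equation without assuming spherical symmetry. Its source term generates only a monopole: the profile found numerically is due to the boundary condition at the Hubble radius. For power-law initial spectra of index $0.7\le n_s<2$, and for any anomaly and any normalization of the kinetic term, we prove that the dipole-subtracted correlation $C(180^\circ)$ and the variance of the quadrupole both exceed $0.8\%$ of the variance of the dynamical dipole. A dipole of the proposed size thus implies a quadrupole of more than ten times the observed amplitude. A similar bound holds for every monotone profile if the boundary condition is kept.
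\end{abstract}
\end{titlepage}

\section{Introduction}

The temperature correlation function $C(\theta)$ of the CMB is unexpectedly small for $\theta>60^\circ$, and the quadrupole and octupole appear to be aligned \cite{largeangles,Planck}. One candidate explanation is the low-temperature anomaly in black-body spectra which arises if thermal photons are described by an SU(2) Yang-Mills theory \cite{LH2008}.

Szopa and Hofmann \cite{SH} modelled the temperature fluctuation $\delta T$ as a scalar field driven by this anomaly. Assuming spherical symmetry, they found numerically that a horizon-sized profile forms at $z\sim1$. They fixed the one free coefficient $k$ of the model by requiring an off-center observer to see a dynamical dipole of $2.3\,$mK. Ludescher and Hofmann \cite{LH} corrected the evolution equation, used an improved anomaly, and recovered almost the same profile. They left the computation of $C(\theta)$ open, expecting large-angle correlations to be suppressed and low multipoles to be aligned. This expectation was later supported by a qualitative thermodynamical argument \cite{H2013} and invoked in fits to the Planck data \cite{HHK}. A modified Boltzmann equation was formulated in \cite{HMB}, but no low-$l$ spectra were obtained. To our knowledge, $C(\theta)$ has not been computed in the model of \cite{SH,LH}.

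Here we replace the numerical, spherically symmetric solution by the exact, general one, and we decide the above expectation within this model. The answer is negative. Our main result, Eq.\,(\ref{main}), is a lower bound on $C(180^\circ)$ and on the quadrupole in terms of the dipole. It depends neither on $k$ nor on the shape of the anomaly, so no further refinement of these inputs can change it.

Several ingredients are known. Causality has long been used to constrain power spectra \cite{causal}, and the multipoles seen from an off-center position were studied for void models in \cite{AA}. We use the Bessel quadrature of \cite{quad} in the way it is used in Logan's extremal problem \cite{Logan}. What we add is its application to ratios of multipoles, and the inequalities (\ref{kernel}) and (\ref{linineq}).

We proceed as follows. Sec.\,\ref{Evo} solves the evolution equation and identifies the origin of the profile. Sec.\,\ref{Corr} derives $C(\theta)$ and the bound. Sec.\,\ref{Old} treats the boundary-value problem of \cite{SH,LH} as it stands, and Sec.\,\ref{SC} summarizes.

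\section{Evolution of temperature fluctuations without spherical symmetry\label{Evo}}

Let $\delta\rho(T)$ be the difference between the SU(2) and U(1) photon energy densities, $a$ the scale factor, and $\bar T=\bar T_0/a$ the mean temperature. The action density of \cite{SH,LH} is
\begin{equation}
\sqrt{-g}\,\mathcal L=a^3\left(k\,\pd_\mu\delta T\,\pd^\mu\delta T-\delta\rho(\bar T+\delta T)\right).
\end{equation}
We measure time $\tau$ and comoving distance in units of $H_0^{-1}$, write a dot for $\pd_\tau$, and set $h=\dot a/a$. The equation of motion is
\begin{equation}
\label{nonlin}
\left(\pd_\tau^2+3h\,\pd_\tau-c^2\nabla^2\right)\delta T=-\frac{\delta\rho'(\bar T+\delta T)}{2kH_0^2}\,,
\end{equation}
with $c=1/a$. Linearization gives
\begin{equation}
\label{lin}
\left(\pd_\tau^2+3h\,\pd_\tau-c^2\nabla^2+m^2\right)\delta T=-S\,,\qquad
m^2=\frac{\delta\rho''(\bar T)}{2kH_0^2}\,,\quad S=\frac{\delta\rho'(\bar T)}{2kH_0^2}\,.
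\end{equation}
In the terminology of \cite{SH,LH}, $m^2\delta T$ is the `restoring term' and $S$ the `source term'. In \cite{LH} the coordinates $\dot a\,\vec x$, with modulus $\sigma$, are treated as if they were time independent. This yields Eq.\,(\ref{lin}) with $c=h$. The two sets of coordinates agree today, and we allow for either choice of $c$.

We assume only that $m^2(\tau)$ and $S(\tau)$ are integrable. Their size and sign are arbitrary. For statements about Eq.\,(\ref{nonlin}) we take $\delta\rho'$ to be Lipschitz continuous, so that solutions are unique and propagate with speed at most $c$.

As in \cite{SH,LH}, the background is flat $\Lambda$CDM with $\Omega_m=0.24$. The evolution starts at redshift $z_i\le20$ from a seed $\delta T_i(\vec x)$ with vanishing time derivative. By today, $\tau=\tau_0$, a signal has covered the distance
\begin{equation}
\label{R}
R=\int_{\tau_i}^{\tau_0}c\,\dd\tau<3.05\,.
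\end{equation}
Indeed, $R=\ln(1+z_i)$ for $c=h$. For $c=1/a$ one has $R=\int_0^{z_i}\dd z/h<2.94$, because $h\ge\max\{1,\sqrt{\Omega_m}\,(1+z)^{3/2}\}$.

The coefficients and the source in Eq.\,(\ref{lin}) depend on time only. Its solution therefore is
\begin{equation}
\label{sol}
\delta T(\tau,\vec x)=u(\tau)+\int\frac{\dd^3q}{(2\pi)^3}\,A(\tau,q)\,\widehat{\delta T_i}(\vec q)\,\mathrm e^{i\vec q\cdot\vec x}\,,
\end{equation}
where
\begin{equation}
\label{uA}
\ddot u+3h\dot u+m^2u=-S\,,\qquad \ddot A+3h\dot A+(c^2q^2+m^2)A=0\,,
\end{equation}
and $u=\dot u=\dot A=0$, $A=1$ at $\tau_i$.

To construct $A$, put $\eta=\int_{\tau_i}^\tau c\,\dd\tau$, $\beta=(a^3c)^{1/2}$, $y=\beta A$, and $U=m^2/c^2-\pd_\eta^2\beta/\beta$. Then $\pd_\eta^2y+(q^2+U)y=0$, that is,
\begin{equation}
\label{volt}
y(\eta)=\beta(0)\cos q\eta+\pd_\eta\beta(0)\,\frac{\sin q\eta}{q}-\int_0^\eta\dd\eta'\,\frac{\sin q(\eta-\eta')}{q}\,U(\eta')\,y(\eta')\,.
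\end{equation}
For complex $q$ and $0\le\eta\le R$ one has $|\cos q\eta|\le\mathrm e^{\eta|\mathrm{Im}\,q|}$ and $|q^{-1}\sin q\eta|\le R\,\mathrm e^{\eta|\mathrm{Im}\,q|}$. Hence the $n$th iterate of Eq.\,(\ref{volt}) is bounded by a fixed constant times $\mathrm e^{\eta|\mathrm{Im}\,q|}\,(R\int|U|\,\dd\eta)^n/n!$. The series converges, and $A(q)\equiv A(\tau_0,q)$ is an even entire function, real for real $q$, with
\begin{equation}
\label{type}
|A(q)|\le\mathrm{const}\times\mathrm e^{R|\mathrm{Im}\,q|}\,.
\end{equation}
The anomaly affects the constant but not the exponential type $R$.

By Eq.\,(\ref{sol}), {\sl the source term produces only the homogeneous shift $u$}. All spatial structure is linear in the seed and independent of $S$. Nonlinear terms do not create a profile from nothing either. The homogeneous solution of Eq.\,(\ref{nonlin}) with zero initial data is the unique solution for zero seed, and any other solution equals it outside the causal future of its seed.

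The profile of \cite{SH}, however, was found to be insensitive to the seed, and it persists when the seed is zero. The reason is the condition $\delta T=0$ for $\sigma\ge1$, which was imposed there on grounds of causality. Since the source acts everywhere, causality actually requires $\delta T=u$ far from the seed, and $\delta T=0$ does not solve Eq.\,(\ref{lin}) when $S\ne0$.\footnote{Nor is $\sigma=1$ a causal boundary. Its comoving radius $1/\dot a$ changes with conformal time at the rate $-a\ddot a/\dot a^2$, which lies between $-1$ and $1/2$.}

If the condition is imposed nevertheless, the expansion $1=2\sum_{n\ge1}(-1)^{n+1}j_0(n\pi\sigma)$ on the unit ball gives, for $c=h$,
\begin{equation}
\label{wall}
\delta T=f+\chi\,,\qquad f(\tau,\sigma)=2\sum_{n\ge1}(-1)^{n+1}\,u_n(\tau)\,j_0(n\pi\sigma)\,.
\end{equation}
Here $j_l$ denotes a spherical Bessel function, $u_n$ solves the equation for $u$ with $m^2\to m^2+n^2\pi^2h^2$, and $\chi$ is the source-free evolution of the seed in the ball. The function $f$ is the profile of \cite{LH}. The difference $f-u$ solves the source-free equation with zero initial data and boundary value $-u$. So the profile is a wave sent inwards from the boundary. If the boundary is moved farther than $R$ from a given region, then $f=u$ throughout that region.

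\section{Dipole versus large-angle correlations\label{Corr}}

In \cite{SH,LH} the sky of an observer at $\vec x_0$ is the line-of-sight integral of the present map,
\begin{equation}
\label{sky}
\Theta(\hat n)=\int_0^1\dd\xi\;\delta T(\tau_0,\vec x_0+\xi\hat n)=\sum_{l,m}a_{lm}Y_{lm}(\hat n)\,.
\end{equation}
We write $\hat v_l=\sum_m|a_{lm}|^2/4\pi$ for the variance of the $l$th multipole on a given sky, and $v_l$ for its ensemble average. A dipole of amplitude $D$ has $\hat v_1=D^2/3$.

Consider a statistically homogeneous and isotropic ensemble of maps with covariance $\int\frac{\dd q}{q}\,\Delta^2(q)\,j_0(q|\vec x-\vec x'|)$. The addition theorem for $j_0$ gives
\begin{equation}
\label{vl}
v_l=(2l+1)\int_0^\infty\frac{\dd q}{q}\,\Delta^2(q)\,W_l(q)^2\,,\qquad W_l(q)=\int_0^1\dd\xi\,j_l(q\xi)\,,
\end{equation}
for $l\ge1$, and $C(\theta)=\sum_{l\ge2}v_lP_l(\cos\theta)$. At $\theta=\pi$ the sum can be done:
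\begin{equation}
\label{K}
\begin{gathered}
C(\pi)=\int_0^\infty\frac{\dd q}{q}\,\Delta^2K\,,\\
K=\sum_{l\ge2}(-1)^l(2l+1)W_l^2=\int_0^1\!\!\int_0^1\dd\xi\,\dd\xi'\,j_0\big(q(\xi+\xi')\big)-W_0^2+3W_1^2\,.
\end{gathered}
\end{equation}

For the linear equation, Eq.\,(\ref{sol}) gives $\Delta^2=A^2\Delta_i^2$, where $\Delta_i^2$ is the spectrum of the seeds. With Eqs.\,(\ref{volt}) and (\ref{vl}) this determines $C(\theta)$, and the source term does not enter.\footnote{A source-free equation for the dipole-subtracted fluctuations was written down in \cite{SH} as an approximation.} For Gaussian seeds the $a_{lm}$ are uncorrelated Gaussian variables whose variance depends only on $l$. The normalized multipoles are then independent and uniformly distributed, so {\sl alignments have exactly their usual chance probability}, whatever $\delta\rho$ and $k$ are.

It remains possible that the restoring term amplifies long waves enough to produce a dipole. We now show what this costs. We consider spectra of the form
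\begin{equation}
\label{class}
\Delta^2(q)=q^{2\alpha}B(q)\,,
\end{equation}
where $B$ is an even entire function of exponential type at most $2R'$, nonnegative for real $q$. This covers two cases.
\begin{itemize}
\item[(a)] Eq.\,(\ref{lin}) with power-law seeds, $\Delta_i^2\propto q^{n_s-1}$, $0<n_s<2$. By (\ref{type}), $B\propto A^2$ is bounded on the real axis, with $\alpha=(n_s-1)/2$ and $R'=R$. The infrared divergence for $n_s\le1$ affects only the monopole.
\item[(b)] The nonlinear Eq.\,(\ref{nonlin}) with homogeneous and isotropic seeds, Gaussian or not, which are independent in regions farther apart than $d$. We assume the present map to have a finite, continuous covariance. By causality this covariance vanishes beyond $2R+d$. Its Fourier transform is $2\pi^2B$, so $\alpha=3/2$, $R'=R+d/2$, and $q^2B$ is integrable.
\end{itemize}
Let $\zeta_{\alpha,n}$ be the $n$th positive zero of $J_\alpha$, and define
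\begin{equation}
\kappa(q)=\begin{cases}0.029\,q^2\,,&0<q\le1\,,\\ 0.013\,q^2\,,&1<q\le5\,,\\ 0.07\,,&q>5\,.\end{cases}
\end{equation}
Our main result is that in both cases, for every $\delta\rho$ and every $k$,
\begin{equation}
\label{main}
\boxed{\;\min\{C(\pi),\,v_2\}\ \ge\ \kappa_*\,v_1\,,\qquad \kappa_*=\inf\Big\{\kappa(q):\ q\ge\frac{\zeta_{\alpha,1}}{R'+1}\Big\}.\;}
\end{equation}
The proof has two steps. The first treats a single wave number. The second shows that causality prevents the spectrum from concentrating at small $q$, where a mode is almost a pure dipole.

\paragraph{Single wave number.} We claim that for all $q>0$
\begin{equation}
\label{kernel}
\min\{K,\,5W_2^2\}\ \ge\ \kappa(q)\cdot3W_1^2\,.
\end{equation}
Put $w_l=qW_l=\int_0^qj_l(x)\,\dd x$. The relation $(2l+1)j_l'=l\,j_{l-1}-(l+1)\,j_{l+1}$ gives
\begin{equation}
\label{w}
w_0=\Si(q)\,,\quad w_1=1-j_0\,,\quad w_2=\tfrac12\big(\Si(q)-3j_1\big)\,,\quad w_3=\tfrac13(2w_1-5j_2)\,.
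\end{equation}

Let first $q\le5$. On $(0,5]$ all $j_l$ with $l\ge2$ are positive, because the first zero of $j_2$ is $5.76$. The ratio
\begin{equation}
\frac{j_{l+1}(x)}{j_l(x)}=\sum_n\frac{2x}{\zeta_{l+1/2,n}^2-x^2}
\end{equation}
increases with $x$ and decreases with $l$ there \cite{Watson}. We need the values
\begin{equation}
j_3(5)=0.2298\,,\quad j_4(5)=0.1870\,,\quad w_2(5)=0.9176\,,\quad w_3(5)=0.5700\,,
\end{equation}
which follow from $\Si(5)=1.54993$ and the elementary expressions for the $j_l$. Since $j_4(5)/j_3(5)<0.82$, we have $w_{l+1}<0.82\,w_l$ for $l\ge4$. The terms $l=(4,5),(6,7),\dots$ in Eq.\,(\ref{K}) thus form positive pairs, and
\begin{equation}
\label{pairs}
q^2K\ \ge\ 5w_2^2\left(1-\tfrac75\,(w_3/w_2)^2\right).
\end{equation}
The ratio $w_3/w_2$ increases with $q$, because $j_3/j_2$ does. At $q=1$ the power series give $w_3\le\frac1{420}$ and $w_2\ge\frac1{45}-\frac1{1050}$, so $w_3/w_2<0.112$. At $q=5$ the ratio is below $0.622$. The bracket in (\ref{pairs}) therefore exceeds $0.982$ for $q\le1$ and $0.458$ for $q\le5$.

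Next let $E(q)=15w_2-2qw_1$. From Eq.\,(\ref{w}) and $j_1+j_3=5j_2/q$ one finds
\begin{equation}
E'=2qj_3-3w_3\,,\qquad E''=j_3\,\big(5-2q\,j_4/j_3\big)\,.
\end{equation}
On $(0,5]$, $E''$ changes sign at most once, from plus to minus. Since $E'(0)=0$ and $E'(5)>0.58$, we have $E'\ge0$ and hence $E\ge0$. This means $5w_2^2\ge\frac4{135}\,q^2\cdot3w_1^2$. As $\frac4{135}\cdot0.982>0.029$ and $\frac4{135}\cdot0.458>0.013$, (\ref{kernel}) holds for $q\le5$.

Let now $q>5$. Two integrations by parts give
\begin{align}
\int_0^q\!\!\int_0^q\dd x\,\dd x'\,j_0(x+x')&=\int_0^q\sin t\,\dd t+\int_q^{2q}\Big(\frac{2q}{t}-1\Big)\sin t\,\dd t\nonumber\\
&=1+2j_0(q)-j_0(2q)-4q\int_q^{2q}\frac{\sin t}{t^3}\,\dd t\,.
\end{align}
By the second mean-value theorem the last integral is at most $2/q^3$ in modulus. Therefore
\begin{equation}
q^2K\ \ge\ 4-4j_0(q)+3j_0(q)^2-j_0(2q)-\frac{8}{q^2}-\Si(q)^2\,.
\end{equation}
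For $q>5$ one has $-0.2\le j_0(q)\le0.13$, $|j_1(q)|\le0.21$, and
\[
1.41<\Si(2\pi)\le\Si(q)\le\Si(3\pi)<1.675\,.
\]
It follows that $q^2K\ge3.5307-0.1-0.32-2.8057=0.305$ and $5w_2^2\ge0.76$, while $3w_1^2\le4.32$. Since $0.305/4.32>0.07$, the proof of (\ref{kernel}) is complete.

\paragraph{Causality.} We use the following quadrature formula \cite{quad}. Let $\alpha>-1/2$, and let $F$ be an even entire function of exponential type at most $2L$ such that $q^{2\alpha+1}F(q)$ is integrable on $(0,\infty)$. Then
\begin{equation}
\label{quad}
\int_0^\infty\dd q\,q^{2\alpha+1}F(q)=\frac{2}{L^{2\alpha+2}}\sum_{n\ge1}\frac{\zeta_{\alpha,n}^{2\alpha}}{J_{\alpha+1}(\zeta_{\alpha,n})^2}\;F\Big(\frac{\zeta_{\alpha,n}}{L}\Big)\,.
\end{equation}
Take $F=B\,(K-3\kappa_*W_1^2)/q^2$. By Eqs.\,(\ref{vl}) and (\ref{K}), the functions $K$, $W_1^2$ and $W_2^2$ are even, entire, of type at most 2, and zero at $q=0$. So $F$ is even and entire, and we may take $L=R'+1$. The three functions are also bounded on the real axis and decay like $q^{-2}$, which gives integrability in cases (a) and (b).

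The left-hand side of Eq.\,(\ref{quad}) is $C(\pi)-\kappa_*v_1$. On the right, all weights are positive and all nodes satisfy $q\ge\zeta_{\alpha,1}/(R'+1)$, where $F\ge0$ by (\ref{kernel}). Hence $C(\pi)\ge\kappa_*v_1$. Replacing $K$ by $5W_2^2$ gives $v_2\ge\kappa_*v_1$. This proves (\ref{main}).\footnote{Within the class (\ref{class}) the bound is optimal for large $R'$ to within 3\%. Take $B=[q^{-\alpha}J_\alpha(qR')/(q^2R'^2-\zeta_{\alpha,1}^2)]^2$. By Eq.\,(\ref{quad}) with $L=R'$, the mean of $q^2$ with weight $q^{2\alpha+1}B$ is $\zeta_{\alpha,1}^2/R'^2$. Since $W_1\sim q/6$ and $K\sim5W_2^2\sim q^4/405$ at small $q$, both $R'^2v_2/v_1$ and $R'^2C(\pi)/v_1$ tend to $\frac4{135}\zeta_{\alpha,1}^2$.}

\paragraph{Comparison with observation.} In case (a), let $n_s\ge0.7$. This includes both the standard value $0.965$ and the value $0.73$ fitted in \cite{HHK}. Rayleigh's bound $\zeta_{\alpha,1}^4>16(\alpha+1)^2(\alpha+2)$ \cite{Watson} gives $\zeta_{\alpha,1}>2.15$. By (\ref{R}) all nodes then exceed $0.53$, and
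\begin{equation}
\kappa_*>0.008\,.
\end{equation}
In case (b), $\zeta_{3/2,1}=4.493$ gives the same bound for all $d\le8$. If the model is to supply a dipole of typical amplitude $2.3\,$mK, then
\begin{equation}
C(180^\circ)>(118\,\mu\mathrm K)^2\,,\qquad v_2>(118\,\mu\mathrm K)^2\,.
\end{equation}
The observed quadrupole has $\hat v_2\approx(10\,\mu\mathrm K)^2$, and the observed $|C(\theta)|$ at large angles is at most a few hundred $\mu\mathrm K^2$ \cite{largeangles,Planck}. The quadrupole from last scattering, of order $20\,\mu$K, is too small to cancel the excess. Even without any requirement on the dipole, (\ref{kernel}) shows that $K>0$. So $C(180^\circ)>0$ in every homogeneous and isotropic ensemble with nonzero anisotropy.

Cosmic variance does not rescue the dipole. For Gaussian seeds in case (a), the $\hat v_l$ are independent and distributed as $v_l\,\chi^2_{2l+1}/(2l+1)$. Using $\mathrm{Prob}(\chi_5^2\le x)\le(x/2)^{5/2}/\Gamma(7/2)$ and $\langle(\chi_3^2/2)^{5/2}\rangle=\Gamma(4)/\Gamma(3/2)$, we obtain
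\begin{equation}
\mathrm{Prob}\,(\hat v_2\le r\,\hat v_1)\ \le\ \frac{32}{5\pi}\Big(\frac{5r}{3\kappa_*}\Big)^{5/2}\,.
\end{equation}
For $r=3\,(10\,\mu\mathrm K/2.3\,\mathrm{mK})^2$ this is below $4\times10^{-5}$, uniformly in $\delta\rho$ and $k$.

\section{Old boundary condition versus observation\label{Old}}

One might regard $\delta T=0$ for $\sigma\ge1$ as an independent postulate. We therefore also examine the solution (\ref{wall}), writing $f(\sigma)$ for the present profile.

For random seeds of zero mean, the cross term between $f$ and $\chi$ averages to zero, so
\begin{equation}
v_l=\hat v_l[f]+v_l[\chi]\,.
\end{equation}
The second term does not depend on $S$. Hence the build-up of the profile cannot lower the expected power in any multipole.

The added power is large. For any square-integrable $f$ supported in the unit ball, Parseval's identity shows that $\int\dd^3x_0\,\hat v_l[f]$ is given by Eq.\,(\ref{vl}) with $\Delta^2=q^3|\hat f(q)|^2/2\pi^2$. This has the form (\ref{class}) with $\alpha=3/2$, $R'=1$, and $q^2B$ integrable. The first node is at $q>2.24$. Thus (\ref{main}) holds with $\kappa_*>0.065$ after integration over all positions from which the profile is visible.

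This average includes observers outside the ball. The calibration in \cite{SH} instead refers to an observer at distance $\sigma_0\approx2/3$ from the center of a bump-like profile. We now show that {\sl if $f$ is monotone and $2/3\le\sigma_0<1$, then}
\begin{equation}
\label{mono}
\sqrt{\hat v_2+\hat v_3+\hat v_4}\ \ge\ 0.043\,D\,,
\end{equation}
where $D$ is the dipole amplitude due to $f$. These observers fill 70\% of the ball.

We may take $f\ge0$. Let $\mu$ be the cosine of the angle between $\hat n$ and the direction to the center, and write $\Theta=\sum_l\Theta_lP_l(\mu)$. Then $D=\Theta_1$ and $\hat v_l=\Theta_l^2/(2l+1)$. Along a line of sight $\sigma^2=\sigma_0^2+\xi^2-2\sigma_0\xi\mu$, so $g\equiv\dd\Theta/\dd\mu\ge0$. By Legendre's equation,
\begin{equation}
\Theta_l=\frac{2l+1}{2l(l+1)}\int_{-1}^1\dd\mu\,(1-\mu^2)\,P_l'\,g\,.
\end{equation}
With
\begin{equation}
p(\mu)=\left(\mu+\tfrac5{16}\right)\left(\mu-\tfrac34\right)^2=\mu^3-\tfrac{19}{16}\,\mu^2+\tfrac3{32}\,\mu+\tfrac{45}{256}
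\end{equation}
we claim that
\begin{equation}
\label{linineq}
\int_{-1}^1\dd\mu\,(1-\mu^2)\,p\,g=\frac{117}{280}\,\Theta_2-\frac{19}{35}\,\Theta_3+\frac{16}{63}\,\Theta_4-\frac{79}{960}\,\Theta_1\ \ge\ 0\,.
\end{equation}
The equality follows by expanding $p$ in the $P_l'$. Given the inequality, Cauchy-Schwarz yields $\frac{79}{960}\,\Theta_1\le1.876\,\sqrt{\hat v_2+\hat v_3+\hat v_4}$, which implies (\ref{mono}).

A monotone profile is a positive superposition of steps $\theta(\varrho-\sigma)$ with $\varrho\le1$, so it suffices to prove (\ref{linineq}) for one step. If $\varrho\le\sigma_0$, then $g=0$ for $\mu<0$, and we are done because $p\ge0$ for $\mu\ge-\frac5{16}$. If $\varrho>\sigma_0$, then
\begin{equation}
\Theta=\min\Big\{1,\ \sigma_0\big(\mu+\sqrt{b^2+\mu^2}\big)\Big\}\,,\qquad b^2=\frac{\varrho^2}{\sigma_0^2}-1\ \le\ b_0^2\equiv\frac54\,.
\end{equation}
For $\mu\le\sigma_0/2$ the line of sight ends at $\sigma\ge1$, so the second entry is the minimum. In particular, for $\mu\le\frac13$,
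\begin{equation}
g=\sigma_0\gamma_b\,,\qquad \gamma_b(\mu)=1+\frac{\mu}{\sqrt{b^2+\mu^2}}\,.
\end{equation}
The range $\mu>\frac13$ contributes nonnegatively to (\ref{linineq}) and can be dropped.

For $\mu\le0$, the derivative $\pd_\mu\ln\gamma_b=(b^2+\mu^2)^{-1/2}+|\mu|/(b^2+\mu^2)$ decreases with $b$. Hence $\gamma_b/\gamma_{b_0}$ is nondecreasing on $[-1,0]$. It equals 1 at $\mu=0$ and is at least 1 for $\mu>0$. Let $\lambda>0$ be its value at $\mu=-\frac5{16}$, where $p$ changes sign. Then $p\,(\gamma_b-\lambda\gamma_{b_0})\ge0$ on $[-1,\frac13]$, and only the case $b=b_0$ is left to check.

For $b=b_0$ substitute $\mu=\frac34\,\xi-\frac5{12\xi}$, so that $\dd\xi=\frac23\gamma_{b_0}\dd\mu$ and $\frac13\le\xi\le1$. The moments $I_n=\int_{1/3}^1\dd\xi\,(1-\mu^2)\,\mu^n$ are elementary:
\begin{equation}
\begin{aligned}
I_0&=\tfrac59\,,& I_1&=\tfrac{359}{432}-\tfrac{155}{192}\ln3\,,\\
I_2&=\tfrac{68}{1215}\,,\qquad& I_3&=\tfrac{1225}{1536}\ln3-\tfrac{28021}{31104}\,.
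\end{aligned}
\end{equation}
They give
\begin{align}
I_3-\tfrac{19}{16}I_2+\tfrac3{32}I_1+\tfrac{45}{256}I_0&=-0.02471-0.06646-0.00524+0.09766\nonumber\\
&>0.001\,.
\end{align}
This proves (\ref{linineq}) and (\ref{mono}).

For $D=2.3\,$mK, a monotone profile thus contributes at least $98\,\mu$K rms to the multipoles $l=2,3,4$. The observed value is about $23\,\mu$K \cite{Planck}. The multipoles of the profile do share an axis, but they are too large by at least a factor of four.

\section{Summary and conclusions\label{SC}}

We have solved the linear evolution equation of \cite{SH,LH} for arbitrary seeds and an arbitrary black-body anomaly, and we have obtained the correlation function which was left open in \cite{LH}. The source term shifts the mean temperature and does nothing else. The horizon-sized profile is a response to the condition imposed at $\sigma=1$.

Without that condition, Gaussian seeds evolving linearly produce no alignment beyond chance. Moreover, a dynamical dipole is accompanied by a quadrupole variance and a correlation at $180^\circ$ of at least $0.8\%$ of its own variance. This holds for power-law seeds with $0.7\le n_s<2$ and, in the nonlinear theory, for seeds correlated over up to eight Hubble lengths. With the condition, the build-up only adds power, and any monotone profile seen from $2/3\le\sigma_0<1$ violates the data at $l\le4$ if it supplies the proposed dipole. In none of these settings does the model deliver both that dipole and weak large-angle correlations.

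These statements concern the observable (\ref{sky}) of the scalar model. The bound (\ref{mono}) assumes monotonicity, which we have not derived from Eq.\,(\ref{wall}), and it does not cover observers closer to the center. Our results do not test the SU(2) description of photons itself. Nor do they cover the Boltzmann equation of \cite{HMB}, which describes a different observable. It would be interesting to see whether Eq.\,(\ref{quad}) also constrains its solutions.

\end{document}
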